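\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{GS}{Gy\'arf\'as--Sumner conjecture}

\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ra}{{\rightarrow}}
\newcommand{\la}{{\leftarrow}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{Characterization of the $\chi$-bounding oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

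\begin{document}
\maketitle

\begin{abstract}
An oriented graph $H$ is $\chi$-bounding if the oriented graphs with no induced copy of $H$ have chromatic number bounded by a function of their clique number. The problem of finding all such $H$ goes back to Gy\'arf\'as and appears in the survey of Scott and Seymour. The answer was known for stars and for paths on four vertices. In this work we solve the problem. We show that $H$ is $\chi$-bounding if and only if it is an oriented forest containing none of the paths $\ra\ra\ra$, $\ra\la\ra$, $\ra\ra\la\la$ and $\la\la\ra\ra$. Apart from stars, the possible components form two families of double stars and one family of double brooms.
\end{abstract}

\section{Introduction}

Which induced subgraphs must appear in a graph of small clique number and very large chromatic number? A theorem of Erd\H os \cite{Erdos} rules out every graph that has a cycle.

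\begin{theorem}\label{thm:girth}
For all $g$ and $k$, some graph has girth at least $g$ and chromatic number at least $k$.
\end{theorem}

Gy\'arf\'as \cite{Gya75} and Sumner \cite{Sumner} proposed that cycles are the only obstruction.

\begin{GS}
For each forest $F$, the chromatic number of a graph with no induced $F$ is bounded by a function of its clique number.
\end{GS}

A proof has recently been given by Hodor, Illingworth, Micek and Steiner \cite{HIMS}. We settle the corresponding problem for oriented graphs. Only one orientation of the forest is forbidden there, so the undirected statement gives no bound, and we do not use it.

\subsection{Definitions and notation}

An \emph{oriented graph} is an orientation of a simple graph. Stable sets, cliques, the chromatic number $\chi$ and the clique number $\omega$ refer to the underlying graph. We write $u\to v$ for an arc and $u\sim v$ for adjacency in either direction. We write $A\Rightarrow B$ if $a\to b$ for all $a\in A$ and $b\in B$. Two disjoint sets are \emph{anticomplete} if no edge joins them.

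An oriented graph is \emph{$H$-free} if it has no induced copy of $H$. We call $H$ \emph{$\chi$-bounding} if there is a function $\phi$ such that $\chi(D)\le\phi(\omega(D))$ for all finite $H$-free oriented graphs $D$. Reversing all arcs of $H$ gives its \emph{converse}, and preserves this property.

\begin{definition}
Let $s\ge1$. The \emph{double star} $S_s$ is the tree formed by an arc $u\to v$, with $s$ further out-neighbors of $u$ and $s$ out-neighbors of $v$. The \emph{double broom} $T_s$ is the tree formed by a path $a\to c\to b$, with $s$ further out-neighbors of $a$ and $s$ further in-neighbors of $b$.
\end{definition}

Thus $T_1$ is the path $\la\ra\ra\la$, and each $T_s$ is isomorphic to its converse. We use Ramsey's theorem and its bipartite version freely. We also need the following standard consequence of degeneracy and compactness.

\begin{lemma}\label{lem:deg}
A loopless digraph, finite or infinite, whose out-degrees are at most $d$ is $(2d+1)$-colorable.
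\end{lemma}

\section{$\chi$-bounding oriented forests}

By Theorem~\ref{thm:girth}, only oriented forests can be $\chi$-bounding. Gy\'arf\'as \cite{Gya90} raised the oriented problem and observed that $\ra\la\ra$ is not $\chi$-bounding. Kierstead and Trotter \cite{KT} proved the same for $\ra\ra\ra$. Answering questions from \cite{KR,Aetal}, Chudnovsky, Scott and Seymour \cite{CSS} proved the following.

\begin{theorem}\label{thm:CSS}
Every oriented star is $\chi$-bounding, and so are $\ra\la\la$ and $\la\ra\ra$.
\end{theorem}

Scott and Seymour \cite[Section 5]{SS} asked which oriented trees are $\chi$-bounding, and whether the two paths above are the only obstructions. Results under extra assumptions on the host graph can be found in \cite{BCFM}. We show that there are exactly two more obstructions. Table~\ref{tab} displays the answer for trees.

\begin{theorem}\label{thm:main}
For a finite oriented graph $H$, the following are equivalent.
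\begin{enumerate}[(i)]
\item $H$ is $\chi$-bounding.
\item $H$ is an oriented forest containing none of $\ra\ra\ra$, $\ra\la\ra$, $\ra\ra\la\la$, $\la\la\ra\ra$.
\item Each component of $H$ is an oriented star or, for some $s$, a subtree of $S_s$, of the converse of $S_s$, or of $T_s$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
Diameter & $\chi$-bounding oriented trees\\ \hline
at most $2$ & all \cite{CSS}\\ \hline
$3$ & subtrees of some $S_s$ or of its converse\\ \hline
$4$ & subtrees of some $T_s$\\ \hline
at least $5$ & none\\ \hline
\end{tabular}
\caption{The $\chi$-bounding oriented trees}\label{tab}
\end{table}

We begin with two elementary reductions, the first of which is well known.

\begin{proposition}\label{prop:union}
If $H_1$ and $H_2$ are $\chi$-bounding, then so is their disjoint union.
\end{proposition}

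\begin{proof}
Let $D$ exclude the union. By induction on the clique number, the neighborhood of each vertex has bounded chromatic number. If $D$ is $H_1$-free, we are done. Otherwise an induced $H_1$ together with its neighbors has bounded chromatic number, and the rest of $D$ is $H_2$-free.
\end{proof}

\begin{lemma}\label{lem:trees}
In Theorem~\ref{thm:main}, (ii) implies (iii).
\end{lemma}

\begin{proof}
Consider a component, and call an arc \emph{internal} if neither end is a leaf. As $\ra\ra\ra$ and $\ra\la\ra$ are excluded, each internal arc is of one of two kinds. Either all other arcs at its ends point away from these ends, or they all point toward them. So we are done if there is at most one internal arc.

Two internal arcs with a common tail would give $\la\la\ra\ra$, and two with a common head would give $\ra\ra\la\la$. Hence two incident internal arcs form a path $a\to c\to b$, with $ac$ of the first kind and $cb$ of the second. Then $c$ has no third neighbor. All other arcs at $a$ have tail $a$ and all other arcs at $b$ have head $b$, so none of them is internal. The component is therefore a subtree of some $T_s$.
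\end{proof}

Section~\ref{sec:neg} shows that (i) implies (ii). By Theorem~\ref{thm:CSS} and Proposition~\ref{prop:union}, it then remains to prove the following, which we do in Sections~\ref{sec:types}--\ref{sec:free}.

\begin{theorem}\label{thm:pos}
For every $s\ge 1$, both $S_s$ and $T_s$ are $\chi$-bounding.
\end{theorem}

\section{Constructions with unbounded chromatic number}\label{sec:neg}

We use a variant of the shift graphs of Erd\H os and Hajnal \cite{EH} in which the sequences have different lengths. Let $J$ be a set of positive odd integers containing $1$. The vertices of $D_{J,m,n}$ are the strictly increasing sequences over $\{1,\dots,n\}$ of length between $1$ and $m$. There is an arc $u\to v$ if $v$ is obtained from $u$ by deleting the first $j$ terms, for some $j\in J$, and zero or more final terms.

\begin{lemma}
The oriented graph $D_{J,m,n}$ is acyclic and triangle-free. For $n$ large enough, its chromatic number is at least $m$.
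\end{lemma}

\begin{proof}
Lengths decrease along arcs. If $u\to v\to w$, then an even number of terms of $u$ precede the first term of $w$, so $u\not\sim w$. Given a coloring with fewer than $m$ colors, Ramsey's theorem yields $a_1<\dots<a_m$ such that the color of a subsequence depends only on its length. Two lengths $i>j$ have the same color, and $(a_1,\dots,a_i)\to(a_2,\dots,a_{j+1})$. So the coloring is not proper.
\end{proof}

\begin{theorem}\label{thm:neg}
None of $\ra\ra\ra$, $\ra\la\ra$, $\ra\ra\la\la$, $\la\la\ra\ra$ is $\chi$-bounding.
\end{theorem}

\begin{proof}
Let $J=\{1\}$ and consider a path $x\leftarrow y\leftarrow z\to y'\to x'$. Both $y$ and $y'$ are initial segments of $z$ with its first term deleted. By symmetry we may assume that $y'$ is an initial segment of $y$. Then $y\to x'$, so the path is not induced. This settles $\la\la\ra\ra$ and its converse.

We recall the two known cases \cite{KT,Gya90}. If $J$ consists of all positive odd integers, then $u\to v\to w\to x$ implies $u\to x$. In the shift graph, whose arcs are $(a,b)\to(b,c)$ for $a<b<c$, the ends of every path $\ra\la\ra$ are adjacent. Shift graphs are also acyclic, triangle-free and of unbounded chromatic number.
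\end{proof}

\section{Types of edges in a counterexample}\label{sec:types}

Fix $H\in\{S_s,T_s\}$ and suppose that $H$ is not $\chi$-bounding. Let $\kappa$ be least such that the finite $H$-free oriented graphs with $\omega\le\kappa$ have unbounded chromatic number. Let $D$ be a disjoint union of such graphs with $\chi(D)=\infty$ and vertex set $V\subseteq\mathbb N$. As $H$ is connected, $D$ is $H$-free.

From now on, \emph{bounded} means bounded by a constant independent of the vertices concerned. By the choice of $\kappa$, neighborhoods in $D$ have bounded chromatic number. Let $R(N)$ be such that any $R(N)$ vertices of $D$ include a stable set of size $N$. A set of vertices is \emph{large} if its chromatic number is infinite.

\subsection{Keys and equations}

We describe edges by equalities between labels, as in a shift graph. Such descriptions are also studied in \cite{HKS,ABHSZ}.

A \emph{key} is any function $V\to\mathbb N$. A finite tuple of keys is regarded as a key. A key is \emph{thin} if its fibers have bounded chromatic number. The identity $\id$ is thin, and so is any key that sends each vertex to itself or to a neighbor. An \emph{equation} is a pair $(f,g)$ of keys. An ordered pair $(u,v)$ of vertices \emph{satisfies} it if $f(u)=g(v)$, and \emph{avoids} a set of equations if it satisfies none of them.

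A \emph{shift system} on a set $U\subseteq V$ is a finite set $\cS$ of equations such that, for every $(f,g)\in\cS$, we have $(g,f)\in\cS$ and $f(v)\ne g(v)$ for all $v\in U$. Let $G(U,\cS)$ be the graph on $U$ formed by the edges of $D$ that avoid $\cS$. Choose a large set $U$ and a shift system $\cS$ on it such that
\[r=\omega(G(U,\cS))\]
is minimum and, subject to this, $|\cS|$ is minimum. We replace $D$ by $D[U]$ and write $G=G(V,\cS)$. The keys occurring in $\cS$ are \emph{basic}.

\begin{lemma}
Every basic key is thin.
\end{lemma}

\begin{proof}
Suppose that $(f,g)\in\cS$ and $f$ is not thin. Components are finite, so we can choose one fiber of $f$ within each component such that the union of the chosen sets is large. Every edge $uv$ in this union has $f(u)=f(v)$, so it satisfies neither $(f,g)$ nor $(g,f)$. Deleting these two equations contradicts the choice of $\cS$.
\end{proof}

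\subsection{Types and flowers}

We use the standard passage from infinite chromatic number to ultrafilters (see, for example, \cite{Dilke}). Fix an ultrafilter $\U$ on $V$ all of whose members are large. \emph{Almost every vertex} refers to $\U$, and $f\equiv g$ means that the keys $f$ and $g$ agree almost everywhere. A key defined on a member of $\U$ is extended by the identity.

A set of ordered pairs of adjacent vertices is \emph{negligible} if it is disjoint from $U\times U$ for some $U\in\U$. This holds whenever its pairs form a graph of finite chromatic number, since one color class belongs to $\U$.

\begin{definition}
A \emph{type} is an ultrafilter on the set of ordered pairs of adjacent vertices that contains no negligible set. For a type $\ft$, let $\Eq(\ft)$ be the set of equations satisfied by $\ft$-almost every pair.
\end{definition}

A type is \emph{forward} if $u\to v$ for almost every pair $(u,v)$, and \emph{backward} otherwise. Exchanging the two coordinates gives its \emph{mirror}. If $E\in\ft$, then almost every vertex is the first entry of a pair of $E$, and likewise the second entry. We will use the following form of compactness.

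\begin{quote}
If every type contains a member of a given family of sets, then finitely many members of the family cover all adjacent pairs inside some $U\in\U$.
\end{quote}
Indeed, otherwise the complements of the members, together with the sets of adjacent pairs inside each $U\in\U$, extend to a type. In particular, types exist.

We view $P=\Eq(\ft)$ as a binary relation on keys, with domain $\dom P$, range $\ran P$ and powers $P^n$. Products of relations are read from left to right. If $(f,g)\in P$, then each of $f,g$ determines the other up to $\equiv$, and we write $g\equiv f^\ra$ and $f\equiv g^\la$. By Lemma~\ref{lem:deg}, $\id$ is in neither $\dom P$ nor $\ran P$.

\begin{lemma}\label{lem:flower}
Let $\ft$ be a type, $P=\Eq(\ft)$ and $E\in\ft$. Let $\Phi$ be a finite set of keys and $N$ a positive integer. For almost every $u$ and every set $Z$ of at most $N$ numbers, there is a stable set $X$ of size $N$ such that, for each $x\in X$, we have $(u,x)\in E$ and
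\[g(x)\notin Z\cup\{h(x'): h\in\Phi,\ x'\in X\setminus\{x\}\}\qquad\text{for all }g\in\Phi\setminus\ran P.\]
\end{lemma}

We call such a set a \emph{flower} at $u$.

\begin{proof}
We may assume that $\id\in\Phi$. For any $N'$, almost every $u$ has the following property: for each set $Z$ of at most $N'$ numbers, some $(u,x)\in E$ has $g(x)\notin Z$ for all $g\in\Phi\setminus\ran P$. Otherwise, choose a bad set $\{z_1(u),\dots,z_{N'}(u)\}$ for almost every $u$. Almost every pair then satisfies one of the finitely many equations $(z_i,g)$ with $g\in\Phi\setminus\ran P$. So one of them lies in $P$, a contradiction.

Shrink $E$ so that its pairs $(u,x)$ satisfy $h(x)=h^\la(u)$ for all $h\in\Phi\cap\ran P$, and add these values to $Z$. Use the property to choose $R(N)$ vertices one at a time, adding the $\Phi$-values of each to $Z$. These vertices are distinct, and $N$ of them form a stable set.
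\end{proof}

We reach a contradiction separately for $r=1$ and for $r\ge2$.

\section{When every edge is a shift}\label{sec:shift}

In this section $r=1$, so every adjacent pair satisfies an equation of $\cS$. We first select a type along which paths have few chords.

\begin{lemma}\label{lem:extreme}
There is a forward type $\ft$, with $P=\Eq(\ft)$, such that no type $\ft'$ has $\Eq(\ft')\subsetneq P$ or $\Eq(\ft')\subseteq P^n$ for some $n\ge2$.
\end{lemma}

\begin{proof}
Consider a chain of sets of the form $\Eq(\ft)$. Any finitely many equations outside its intersection are avoided by a non-negligible set of pairs. So some type has all its equations in the intersection. By Zorn's lemma, every $\Eq(\ft)$ contains a minimal set of this form.

Suppose that no type has the required properties, disregarding its direction. Then there are minimal sets $P_k=\Eq(\ft_k)$ with $P_{k+1}\subseteq P_k^{n_k}$ and $n_k\ge2$ for all $k$. Each meets $\cS$, so two of them contain the same $(f,g)\in\cS$. Thus $(f,g)\in P_k\cap P_k^n$ for some $k$ and some $n\ge2$.

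Say $f>g$ almost everywhere, the other case being the same. Every member of $\ft_k$ contains walks of all lengths. We can therefore find $v_0,\dots,v_n$ at which $f>g$, such that consecutive pairs satisfy $(f,g)$ and the $n$ equations witnessing $(f,g)\in P_k^n$. Then $f(v_0)=g(v_1)<g(v_2)<\dots<g(v_n)=f(v_0)$, a contradiction. Finally, we pass to the mirror if necessary.
\end{proof}

Fix such $\ft$ and $P$.

\begin{lemma}\label{lem:back}
There is no backward type $\ft'$ such that $P'=\Eq(\ft')$ satisfies $P'P\subseteq P^2$ and $PP'\subseteq P^2$.
\end{lemma}

\begin{proof}
Suppose that $\ft'$ exists. By Lemma~\ref{lem:extreme} and compactness, there are $U\in\U$ and finite sets $\cB_n$ of equations, for $n=2,3,4$, such that $\cB_n\cap P^n=\emptyset$ and no adjacent pair in $U$ avoids $\cB_n$. Let $\Phi_0$ consist of $\id$ and the keys in these sets. Obtain $\Phi_{i+1}$ from $\Phi_i$ by adding a preimage of each key under $P$ and under $P'$, where one exists.

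Put $(\ft_1,\ft_2,\ft_3,\ft_4)=(\ft',\ft,\ft,\ft')$ and $P_i=\Eq(\ft_i)$. Let $E_i\in\ft_i$ consist of pairs in $U$ that have the direction of $\ft_i$ and satisfy exactly those equations of $\Phi_4\times\Phi_4$ which lie in $P_i$.

We build stable layers $L_0,\dots,L_k$, where $k=3$ if $H=S_s$ and $k=4$ if $H=T_s$. The outer two have size $s$, the others have size $1$, and $L_{i-1}\times L_i\subseteq E_i$. Choose $L_1$, then $L_0$, then $L_2,\dots,L_k$, using Lemma~\ref{lem:flower}. Each single vertex is taken among the almost all vertices at which the next step is possible. For $j\ge2$, we require that the keys of $\Phi_4\setminus\ran P_j$ take on $L_j$ none of the $\Phi_0$-values of earlier layers. In particular, the layers are disjoint.

Let $p\in L_i$ and $q\in L_j$ with $i<j$. We claim that if $f(p)=h(q)$, with $f\in\Phi_0$ and $h\in\Phi_{4-j}$, then $(f,h)\in P_{i+1}\cdots P_j$. For $j=i+1$ this follows from the choice of $E_j$. Otherwise $h\in\ran P_j$, so $h(q)=h'(q')$, where $q'\in L_{j-1}$ and $h'\in\Phi_{5-j}$ is a preimage of $h$. Induction applies.

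For $j-i\ge2$, this product is contained in $P^{j-i}$. So $(p,q)$ avoids $\cB_{j-i}$, and $p\not\sim q$. The layers therefore induce $H$, a contradiction.
\end{proof}

The next lemma puts the two choices of $H$ into a common form.

\begin{lemma}\label{lem:common}
After possibly reversing all arcs and replacing $\ft$ by its mirror, there are $U\in\U$, keys $d^+,d^-$, and finite sets $\cB,\cC$ of equations with $\cB\cap P^2=\cC\cap P=\emptyset$, such that the following hold. Call a pair \emph{proper} if it is an adjacent pair in $U$ that avoids $\cC$.
\begin{enumerate}[(a)]
\item If $(p,q)$ is proper, then $p\to q$. No adjacent pair in $U$ avoids $\cB$.
\item For every $E\in\ft$ and $\ft$-almost every $(u,v)$, there is $(v,w)\in E$ with $d^-(w)\ge d^+(u)$.
\item Let $X,W$ be sets of size $2s$ and $u,c$ vertices, with $c\notin X$ and with $X\cup\{c\}$ and $W$ stable. Suppose that for all $x\in X$ and $w\in W$, the pairs $(u,c)$, $(u,x)$, $(c,w)$ are proper, $(x,w)$ avoids $\cC$, $(u,w)$ avoids $\cB$, and $d^-(w)\ge d^+(u)$. Then there is an edge between $X$ and $W$.
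\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:extreme} and~\ref{lem:back}, a type whose equations all lie in $P$ is forward and has all the equations of $P$. So compactness gives:
\begin{quote}
$(*)$ For each finite $Q\subseteq P$, there are $U,\cB,\cC$ satisfying (a) such that every proper pair satisfies all equations of $Q$.
\end{quote}
If $H=S_s$, take $Q=\emptyset$ and $d^+=d^-=0$. Then (b) holds, and a failure of (c) gives an induced $S_s$. From now on let $H=T_s$.

\medskip\noindent\textbf{Case $\dom P\ne\ran P$.}
The permitted reversal exchanges domain and range, so we may assume that there is $(\gamma,\beta)\in P$ with $\beta\notin\dom P$. Take $d^+=d^-=0$, so that (b) holds. Let $U_0,\cB_0,\cC_0$ be given by $(*)$ for $Q=\{(\gamma,\beta)\}$. Put
\[\cB=\cB_0\cup\{(f,h^\ra):(f,h)\in\cC_0,\ h\in\dom P\},\]
\[\cC=\cC_0\cup\{(f,h^\ra):(f,h)\in\cS,\ h\in\dom P\}.\]
If $(f,h^\ra)\in P^2$ then $(f,h)\in P$, and if $(f,h^\ra)\in P$ then $f\equiv h$. Hence $\cB\cap P^2=\cC\cap P=\emptyset$.

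Let $\Phi$ consist of $\id,\beta,\gamma$ and the keys in $\cS\cup\cC_0$. Apply Lemma~\ref{lem:flower} to the mirror of $\ft$. We obtain $U\subseteq U_0$ in $\U$ such that each $w\in U$ has a stable set $Y\subseteq U_0$ of $s$ in-neighbors with two properties. For $h\in\Phi\cap\dom P$, the key $h$ equals $h^\ra(w)$ on $Y$. The other keys of $\Phi$ avoid on $Y$ any prescribed set of $(2s+2)|\Phi|$ numbers.

Suppose that (c) fails. Pick $w\in W$ and choose $Y$, prescribing the $\Phi$-values of $X\cup\{u,c\}$. Let $y\in Y$. For $x\in X\cup\{c\}$, the pair $(x,w)$ avoids $\cC$, so $(x,y)$ avoids $\cS$ and $x\not\sim y$. Since $(u,w)$ avoids $\cB$, the pair $(u,y)$ avoids $\cC_0$. But $\gamma(u)\ne\beta(y)$, so $u\not\sim y$. Thus $s$ vertices of $X$, together with $u,c,w$ and $Y$, induce $T_s$.

\medskip\noindent\textbf{Case $\dom P=\ran P$.}
Let $P'=\Eq(\ft')\supseteq P$. If $(f,k)\in P'$ and $(k,h)\in P$, then $k\in\ran P$, so $(f,k)\in P$ by uniqueness of preimages. Hence $P'P\subseteq P^2$, and similarly $PP'\subseteq P^2$. By Lemma~\ref{lem:back}, $\ft'$ is forward. Compactness now gives a finite $Q\subseteq P$ and $U_0\in\U$ such that $p\to q$ for every adjacent pair $(p,q)$ in $U_0$ satisfying all of $Q$.

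We may assume that $Q$ meets $\cS$. The tuple $\lambda$ of keys occurring in $Q$ is then thin, so we may shrink $U_0$ to make the fibers of $\lambda$ in it stable. Apply $(*)$ to $Q\cup\{(\lambda^\la,\lambda),(\lambda,\lambda^\ra)\}$, with $U\subseteq U_0$. Define
\[d^+(u)=|\{y\in U: y\sim u,\ \lambda(y)=\lambda^\la(u)\}|,\]
\[d^-(w)=|\{y\in U: y\sim w,\ \lambda(y)=\lambda^\ra(w)\}|.\]

Suppose that (c) fails, and pick $w\in W$. The set $L=\{y\in U:\lambda(y)=\lambda(c)\}$ is stable and contains $X$. By the choice of $Q$, all edges between $u$ and $L$ leave $u$, and all edges between $L$ and $w$ enter $w$. Now $w$ has at least as many neighbors in $L$ as $u$ has, and none in $X$. So $w$ has $s$ neighbors in $L$ that are not adjacent to $u$. These complete an induced $T_s$, which proves (c).

The same argument works after the reversal, with $d^+$ and $d^-$ exchanged. Suppose that (b) fails for $E$, and let $E_1\in\ft$ be the set of pairs at which it fails. Given $E'\in\ft$, almost every $(v,w)$ lies in $E$ and has some $(u,v)\in E'\cap E_1$. Then $d^+(u)>d^-(w)$. So (b) holds after the reversal.
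\end{proof}

\begin{proposition}\label{prop:shift}
We have $r\ne1$.
\end{proposition}

\begin{proof}
We use the data of Lemma~\ref{lem:common}. The aim is to choose two neighbors of each vertex so that, along almost every edge, the choice at one end leaves boundedly many possibilities at the other.

Order the vertices of each component so that $d^-$ is non-increasing. For a set $\Phi$ of keys, let $\Phi^*$ be obtained by adding $f^\ra$ and $f^\la$ for $f\in\Phi$, where they exist. Let $\Phi_0$ consist of $\id$ and the keys in $\cS\cup\cB\cup\cC$, and put $\Phi_1=\Phi_0^{**}$. For $i=1,2,\dots$ define:
\begin{itemize}
\item $\cL_i=(\Phi_i\times\Phi_i)\setminus P$;
\item $x_i(c)$ is the first neighbor $y\in U$ of $c$ such that $(c,y)$ avoids $\cL_i$;
\item $\Phi_{i+1}=\Phi_i\cup\{f\circ x_i:f\in\Phi_0\}^*$.
\end{itemize}
Almost every pair avoids $\cL_i$. So for almost every $c$, the vertex $x_i(c)$ exists and $(c,x_i(c))$ is proper. By (b), $d^-(x_i(v))\ge d^+(u)$ for almost every $(u,v)$. The definition also gives
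\begin{equation}\label{eq:rule}
k,h\in\Phi_i\ \text{ and }\ h\circ x_i\equiv k\quad\Longrightarrow\quad(k,h)\in P.
\end{equation}

\begin{claim}\label{cl:generic}
For $i\ne j$, almost every pair $(u,v)$ has the following properties. The vertices $x_i(u),x_j(u),v$ are distinct, $x_i(u)\not\sim v$, the pair $(u,x_j(v))$ avoids $\cB$, and the pair $(x_i(u),x_j(v))$ avoids $\cC$.
\end{claim}

If a property fails, then one fixed equation witnesses the failure for almost every pair. Each of $x_i\equiv x_j$ and $x_i(u)=v$ would put $\id$ in $\ran P$, the former by \eqref{eq:rule}.

If $x_i(u)\sim v$, then $f\circ x_i\equiv h^\la$ for some $(f,h)\in\cS$. By \eqref{eq:rule}, $(h^\la,f)\in P$, so $f\equiv h$, which is impossible. If $(u,x_j(v))$ satisfies $(f,h)\in\cB$, then $h\circ x_j\equiv f^\ra$. So $(f^\ra,h)\in P$ and $(f,h)\in P^2$, which is impossible too.

Finally, suppose that $(f\circ x_i,h\circ x_j)\in P$ with $(f,h)\in\cC$. If $i<j$, then \eqref{eq:rule} for $j$ gives $(f\circ x_i)^\ra\equiv h^\la$. Thus $f\circ x_i\equiv h^{\la\la}$, and \eqref{eq:rule} for $i$ gives $f\equiv h^\la$. If $i>j$, then \eqref{eq:rule} for $i$ gives $((h\circ x_j)^\la,f)\in P$. Thus $h\circ x_j\equiv f$, and we apply \eqref{eq:rule} for $j$. In both cases $(f,h)\in P$, a contradiction.\hfill$\diamond$

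\begin{claim}
There are $i\ne j$ such that $x_i(u)\sim x_j(v)$ and $x_j(u)\sim x_i(v)$ for almost every $(u,v)$.
\end{claim}

Color each pair $i<j$ by recording which of $x_i(u)\sim x_j(u)$, $x_i(u)\sim x_j(v)$ and $x_j(u)\sim x_i(v)$ hold almost everywhere. Take a homogeneous set of $4s+\kappa$ indices. The first adjacency fails on it, since $\omega(D)\le\kappa$. Let $I$ and $J$ be its first $2s$ and last $2s$ indices. Apply (c) with $c=v$, $X=\{x_i(u):i\in I\}$ and $W=\{x_j(v):j\in J\}$, and again with $I$ and $J$ exchanged. This shows that the other two adjacencies hold.\hfill$\diamond$

\begin{claim}
For these $i,j$ and almost every $(u,v)$, the vertex $x_j(v)$ lies in a set of bounded size that depends only on $x_i(u)$. The same holds with $i$ and $j$ exchanged.
\end{claim}

Write $c=x_i(u)$. Let $W(u)$ be the set of vertices $y$ such that $(c,y)$ is proper, $(u,y)$ avoids $\cB$, and $h(y)\ne k^\la(u)$ for all $(k,h)\in\cL_j$ with $k\in\ran P$. By the previous claims, $x_j(v)\in W(u)$ for almost every $(u,v)$. We show that it is among the first $R(2s)$ elements of $W(u)$.

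If not, choose a stable set $W$ of size $2s$ among these elements, depending only on $u$. For almost every $(u,v)$, each $y\in W$ precedes $x_j(v)$, so $d^-(y)\ge d^+(u)$. Moreover $(v,y)$ avoids every $(k,h)\in\cL_j$. For $k\in\ran P$ this holds by definition of $W(u)$, and for $k\notin\ran P$ it holds because $h(y)$ is a function of $u$. The choice of $x_j(v)$ now gives $v\not\sim y$. Let $X$ be a flower of $2s$ such vertices $v$ at $u$. By Claim~\ref{cl:generic}, we may take $X$ anticomplete to $c$. This contradicts (c).

It remains to count, as in the usual argument for representative sets \cite{Monien}. The set $W(u)$ is obtained from an ordered set depending only on $c$ by imposing boundedly many conditions of the form $h(y)\ne z$, with $h\in\Phi_j$ and $z\in\mathbb N$. Let $F(N,K)$ be the largest number of elements of an ordered set that can be among the first $K$ survivors of a list of at most $N$ such conditions. A list either keeps the first element $a$, or contains one of the $|\Phi_j|$ conditions $h(y)\ne h(a)$. Hence
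\[F(N,K)\le1+F(N,K-1)+|\Phi_j|\,F(N-1,K).\]
As $F(N,0)=0$ and $F(0,K)\le K$, all these numbers are finite.\hfill$\diamond$

\medskip
Put $\Theta=(x_i,x_j)$. By the last claim, there is a digraph of bounded out-degree on $V\times V$, possibly with loops, that has an arc from $\Theta(u)$ to $\Theta(v)$ for almost every $(u,v)$. Color it by Lemma~\ref{lem:deg}, ignoring loops. The color of $\Theta$ is constant almost everywhere, so $\Theta(u)=\Theta(v)$ for almost every $(u,v)$. Then $x_i(u)=x_i(v)$ is adjacent to $v$, contrary to Claim~\ref{cl:generic}.
\end{proof}

\section{When some edges are free}\label{sec:free}

We now have $r\ge2$. The plan is to order the vertices so that each one has leaves which are not adjacent to typical lower vertices.

\subsection{Free types and rankings}

A type is \emph{free} if each of its equations $(f,g)$ has $f\equiv g$. No thin key occurs in an equation of a free type, because the edges inside its fibers form a negligible set. Together with Lemma~\ref{lem:flower}, this gives the following.
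\begin{quote}
(F) Let $\mu(v)$ be the set of values at $v$ of finitely many thin keys, and let $\Sigma(v)$ be a set of numbers of bounded size. In a free type, almost every pair has $\mu(p)\cap\Sigma(q)=\emptyset$ for its two vertices $p,q$, in either order. In a flower of a free type, we may require this for any two distinct vertices, including the center.
\end{quote}

By the minimality of $r$, for every $U\in\U$ and every shift system $\cS'\supseteq\cS$ on $U$, the graph $G(U,\cS')$ has an $r$-clique. So there is an ultrafilter on the ordered $r$-cliques of $G$ whose projection to any two coordinates is a free type. In particular, there are free types of both directions.

\begin{lemma}\label{lem:clique}
Let $<$ be a linear order on $V$, and let $z(c)$ be a neighbor of $c$ in $G$ for almost every $c$. Suppose that in each free type, almost every pair $(c,a)$ satisfies the implication
\[a\sim z(c)\ \Longrightarrow\ z(a)\le z(c).\]
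Then there are a free forward type and a free backward type in each of which $a\not\sim z(c)$ for almost every $(c,a)$.
\end{lemma}

\begin{proof}
Suppose that there is no such backward type. In almost every $r$-clique, each arc $a\to c$ then has $a\sim z(c)$. It also has $z(a)<z(c)$, since $z$ is thin. Let $c$ be the vertex of the clique with $z(c)$ greatest. Every other vertex $a$ of the clique has $a\to c$, and so $a\sim z(c)$. These edges lie in $G$ by (F), because basic keys are thin. Adding $z(c)$ gives an $(r+1)$-clique of $G$, a contradiction. The forward case is symmetric.
\end{proof}

A \emph{ranking} consists of a linear order $\prec$ on a set $U\in\U$ and sets $\mu(v)\subseteq\Sigma(v)$ as in (F), where the keys defining $\mu$ include $\id$ and the basic keys. We say that $v$ \emph{dominates} $w$ if $w\prec v$ and $\mu(w)\cap\Sigma(v)=\emptyset$. Let $b(c)$ be the highest neighbor of $c$ that dominates $c$.

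\begin{lemma}\label{lem:top}
In any ranking and for any fixed $N$, almost every $c$ has at least $N$ dominating neighbors. In each free type, $b(c)$ dominates $a$ for almost every $(c,a)$. There are a free forward type and a free backward type in which, moreover, $a\not\sim b(c)$.
\end{lemma}

\begin{proof}
By (F), in almost every pair of a free type the higher vertex dominates the lower. Applying Lemma~\ref{lem:flower} to this type or its mirror gives the first assertion. For almost every $(c,a)$, either $a\prec c$ or $a$ dominates $c$. In both cases $a\preceq b(c)$, so $b(c)$ dominates $a$ by (F). Thus $a\sim b(c)$ implies $b(a)\succeq b(c)$. The edge between $c$ and $b(c)$ lies in $G$, so Lemma~\ref{lem:clique} applies with the reverse order.
\end{proof}

\subsection{Chains of stable sets}

We build a ranking from sequences of bicliques. The construction draws on the path argument of Gy\'arf\'as \cite{Gya87} and on the templates of Kierstead and Penrice \cite{KP}. Put
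\[m_\ell=2s(2\kappa+1-\ell)\quad(0\le\ell\le\kappa),\qquad m=m_0,\qquad M=(s+3)m.\]

\begin{lemma}\label{lem:biclique}
Every $U\in\U$ contains stable sets $B\Rightarrow B'$ of size $M$.
\end{lemma}

\begin{proof}
Otherwise, by Ramsey's theorem, $D[U]$ has no $K_{q,q}$ subgraph for some $q$. Let $N$ be large in terms of $q$ and $s$. Almost every $v$ has stable sets $X(v),Y(v)\subseteq U$ of $N$ out-neighbors and $N$ in-neighbors. Boundedly many vertices of $U$ lie in $X(v)\cup Y(v)$ or have at least $q$ neighbors in it. By Lemma~\ref{lem:deg}, there is $U'\subseteq U$ in $\U$ such that, for each $v\in U'$, no other vertex of $U'$ does so.

Some $c\in U'$ has $q$ in-neighbors and $q$ out-neighbors in $U'$, so $U'$ contains an induced path $a\to c\to b$. Delete the neighbors of $c$ and $b$ from $X(a)$, and those of $a$ and $c$ from $Y(b)$. The two remaining sets are disjoint. By the bipartite Ramsey theorem they contain anticomplete sets of size $s$, which gives an induced $T_s$. Using $X(a)$ and $X(c)$ in the same way gives an induced $S_s$.
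\end{proof}

A vertex $v$ \emph{follows} a set $A$ if all but at most $2s$ vertices of $A$ are in-neighbors of $v$.

\begin{lemma}\label{lem:chain}
For each stable set $B$ of size $M$, there is a finite or infinite sequence of stable sets $A_1\Rightarrow A_2\Rightarrow\cdots$, with $A_1\subseteq B$, such that:
\begin{itemize}
\item if there is a last set, it has size $M$, and boundedly many vertices have at least $m$ in-neighbors in it;
\item the other sets have size between $m_\kappa$ and $m$, and for any $\kappa$ consecutive ones, boundedly many vertices follow them all.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B_1=B$. At step $j$, the \emph{level} of a vertex is the largest $\ell\le\min(\kappa,j-1)$ such that it follows $A_{j-1},\dots,A_{j-\ell}$. Choose $\ell_j\in\{0,\dots,\kappa\}$ maximum for which there are $A_j\subseteq B_j$ of size $m_{\ell_j}$ and a stable set $B_{j+1}$ of $M$ vertices of level at least $\ell_j$, with $A_j\Rightarrow B_{j+1}$. Vertices may be reused. If there is no such choice, put $A_j=B_j$ and stop.

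If we stop, fewer than $2^MR(M)$ vertices have at least $m$ in-neighbors in $B_j$. Otherwise, a vertex of level greater than $\ell_j$ that follows $A_j$ has at least $m_{\ell_j+1}$ in-neighbors in $B_j$. By maximality, there are fewer than $2^MR(M)$ such vertices. Call them exceptional at step $j$.

Suppose that $v$ follows $A_j,\dots,A_{j+\kappa-1}$, none of which is last, and is exceptional at none of these steps. Then $\ell_{j+i}\ge i$ for $0\le i<\kappa$. So in the list $A_j,\dots,A_{j+\kappa-1},B_{j+\kappa}$, every vertex of a set follows all earlier sets. Each set has more than $2s\kappa$ vertices. Choosing one vertex from each set, from last to first, gives a clique of size $\kappa+1$, a contradiction.
\end{proof}

For every pair of stable sets $B\Rightarrow B'$ of size $M$, apply Lemma~\ref{lem:chain} to $B'$, and its converse version to $B$. This gives a \emph{chain}
\[\cdots\Rightarrow A_{-1}\Rightarrow A_0\Rightarrow A_1\Rightarrow A_2\Rightarrow\cdots,\qquad A_0\subseteq B,\quad A_1\subseteq B'.\]
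Its terms are called \emph{blocks}, and a block remembers its chain and position. A chain may have a \emph{first} block and may have a \emph{last} block. The other blocks are \emph{inner}.

Each vertex $z$ has two \emph{ports} $z^+$ and $z^-$. A vertex $v$ \emph{uses} $z^+$ if $z\to v$, and uses $z^-$ if $v\to z$. Blocks \emph{offer} the ports of their vertices as follows. An inner block offers both ports. A last block offers only the ports $z^-$. A first block offers only the ports $z^+$ if $H=T_s$, and offers both ports if $H=S_s$.

In each component of $D$, list the chains one after another, and list the blocks of each chain in the order $A_1,A_0,A_2,A_{-1},\dots$. Let $n(A)$ count the blocks, up to and including $A$, that offer a port not offered earlier. This number is finite because the component is finite. The \emph{home} of an offered port $p$ is the earliest block offering it, and $n(p)$ is the number of its home. At most $2M$ ports of a component have the same number. The numbers of consecutive blocks of a chain differ by at most $2$.

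Suppose that $z^+$ has home $A_i$, and put $j=\max(i+1,1)$. The \emph{window} of $z^+$ consists of those of $A_j,\dots,A_{j+\kappa-1}$ that exist. Every block from $A_i$ to the end of the window has number at most $n(z^+)+2\kappa$. If the window contains a last block, let $\mathrm{Ex}(z^+)$ be the set of vertices with at least $m$ in-neighbors in that block. Otherwise let it be the set of vertices that follow every block of the window. Define $\mathrm{Ex}(z^-)$ symmetrically if $H=T_s$, and let it be empty if $H=S_s$. These sets have bounded size. A vertex uses $p$ \emph{regularly} if it uses $p$ and is not in $\mathrm{Ex}(p)$.

By Lemma~\ref{lem:biclique}, $z^+$ is offered for almost every $z$. By (F) and Lemma~\ref{lem:flower}, almost every $v$ therefore regularly uses at least $2R(s)$ offered ports. Let $t(v)$ be least such that $2R(s)$ of these have number at most $t(v)-2\kappa$.

Let $\mu(v)$ consist of $v$, its basic key values, and the vertices having a port of number at most $t(v)+2$ that $v$ uses regularly. This set has bounded size and is given by thin keys. For a block $A$, let $\Sigma(A)$ consist of its vertices, their basic key values, and the members of $\mathrm{Ex}(p)$ for all ports $p$ that it offers. If $A$ is last, add the vertices with at least $m$ in-neighbors in $A$. If $A$ is first, add those with at least $m$ out-neighbors in $A$.

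We say that $w$ is \emph{clear} of $A$ if $n(A)\le t(w)+2$ and $\mu(w)\cap\Sigma(A)=\emptyset$. The definitions give:
\begin{quote}
(C) If $w$ is clear of $A$, then $w\notin A$ and $w$ uses no port offered by $A$. It has fewer than $m$ neighbors in $A$, and all its edges to $A$ lie in $G$.
\end{quote}

\begin{definition}
A set of \emph{in-leaves} for $v$ is a stable set of $s$ in-neighbors $y$ of $v$ with $n(y^+)\le t(v)$. An \emph{in-gadget} for $v$ is an in-neighbor $z$ of $v$ and a block $A$, with $\{z\}\Rightarrow A$ and $n(z^+),n(A)\le t(v)$, such that either
\begin{itemize}
\item $A$ is inner and contains $s$ vertices anticomplete to $v$, or
\item $A$ is last and contains fewer than $m+s$ neighbors of $v$.
\end{itemize}
\emph{Out-leaves} and \emph{out-gadgets} are defined by reversing all directions.
\end{definition}

In both cases of the definition, (C) and the choice of $M$ give:
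\begin{quote}
(G) Given at most $s+1$ vertices clear of the block $A$ of an in-gadget for $v$, some $s$ vertices of $A$ are anticomplete to them and to $v$.
\end{quote}

\begin{lemma}\label{lem:gadget}
If $t(v)$ is defined and $v$ has no out-leaves, then $v$ has in-leaves and an in-gadget. If $H=T_s$, the same holds with ``in'' and ``out'' exchanged.
\end{lemma}

\begin{proof}
Of the $2R(s)$ ports defining $t(v)$, fewer than $R(s)$ have the form $y^-$. So $v$ has in-leaves, and it regularly uses a port $y^+$ with $n(y^+)\le t(v)-2\kappa$. Move along the chain from the home of $y^+$, and stop at the first later block $A$ that is last or is not followed by $v$. Since $v\notin\mathrm{Ex}(y^+)$, we stop by the end of the window. Hence all blocks visited have number at most $t(v)$.

The block preceding $A$ contains an in-neighbor $z$ of $v$ and offers $z^+$. As $v$ has no out-leaves, it has fewer than $s$ out-neighbors in $A$. If $A$ is last, $v$ has fewer than $m$ in-neighbors in it. If $A$ is inner, more than $2s$ of its vertices are not in-neighbors of $v$. In either case $(z,A)$ is an in-gadget.
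\end{proof}

For each $v$, fix one of each of these four structures that exists. The \emph{blocks of $v$} are the gadget blocks, the homes of the ports named in the structures, and the blocks next to these homes in their chains. Let $\Sigma(v)$ be the union of $\mu(v)$ and the sets $\Sigma(A)$ over the blocks of $v$. Choose $\prec$ so that $w\prec v$ implies $t(w)\ge t(v)$. We call this the \emph{chain ranking}. In it, a vertex dominated by $v$ is clear of all blocks of $v$.

\subsection{The double star}

\begin{proposition}\label{prop:star}
We have $H\ne S_s$.
\end{proposition}

\begin{proof}
Suppose that $H=S_s$. It is enough to find a ranking in which every $v$ has a stable set $X(v)$ of $s$ out-neighbors that is anticomplete to all vertices dominated by $v$. Indeed, Lemmas~\ref{lem:top} and~\ref{lem:flower} then give a vertex $c$ with a stable set of $s$ out-neighbors, all dominated by $b(c)$ and not adjacent to it. Together with $c$, $b(c)$ and $X(b(c))$ they induce $S_s$, whichever way the middle edge is directed.

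We start from the chain ranking. By Lemma~\ref{lem:gadget}, we may restrict it to a member of $\U$ on which one of two cases holds.

\medskip\noindent\textbf{Every $v$ has out-leaves $X(v)$.}
Suppose that $x\in X(v)$ is adjacent to all of a stable set $W$ of $s$ vertices dominated by $v$. By (C), the home $B$ of $x^-$ is a last block, $\{x\}\Rightarrow W$, and $W$ is anticomplete to the block $A$ preceding $B$. Some $s$ vertices of $B$ are anticomplete to $W$. Together with $x$, $W$ and one vertex of $A$, they induce $S_s$. So boundedly many vertices dominated by $v$ have a neighbor in $X(v)$. Adding them to $\Sigma(v)$ gives the required ranking.

\medskip\noindent\textbf{Every $v$ has an in-gadget $(z,A)$.}
The home of $z^+$ offers both ports of $z$, so no vertex dominated by $v$ is adjacent to $z$. By (G), a stable set of $s$ out-neighbors of $v$ dominated by $v$ would give an induced $S_s$ with middle arc $z\to v$. So $v$ dominates boundedly many of its out-neighbors, and we add them to $\Sigma(v)$. Now every dominating neighbor of a vertex is an out-neighbor of that vertex.

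Put $k=R(s)$. For almost every $v$, let $x_1(v)\succ\dots\succ x_k(v)$ be its $k$ highest dominating neighbors, and let $X(v)$ be a stable set of $s$ of them. Define a new ranking such that $w\prec'v$ implies $x_k(w)\preceq x_k(v)$, with
\[\mu'(v)=\mu(v)\cup\{x_1(v),\dots,x_k(v)\},\qquad \Sigma'(v)=\Sigma(v)\cup\bigcup_{i=1}^k\Sigma(x_i(v)).\]
Suppose that $v$ dominates $w$ in the new ranking. Then $w\prec x_k(w)\preceq x_i(v)$, so $x_i(v)$ dominates $w$ in the old one. If it were adjacent to $w$, it would be one of the $x_j(w)$, and would lie in $\mu'(w)\cap\Sigma'(v)$. So the new ranking is as required.
\end{proof}

\subsection{The double broom}

\begin{proposition}\label{prop:broom}
We have $H\ne T_s$.
\end{proposition}

\begin{proof}
Suppose that $H=T_s$, and use the chain ranking. By Lemma~\ref{lem:gadget}, $b(c)$ has leaves of both directions, or has leaves and a gadget of the same direction. All properties of the construction that we use are symmetric under reversing the arcs. So we may assume that one of the following holds for almost every $c$:
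\begin{enumerate}[(1)]
\item $c\to b(c)$, and $b(c)$ has in-leaves;
\item $b(c)\to c$, and $b(c)$ has an in-gadget.
\end{enumerate}

We must control the edges that enter first blocks, which (C) does not exclude. If $y^+$ is offered, let $B(y)$ be its home and $A(y)$ the next block of the chain. Call $y$ a \emph{stray} of $w$ if $y\sim w$, $n(y^+)\le t(w)$, and $w$ is clear of $B(y)$ and $A(y)$. By (C), $B(y)$ is then a first block, $w\to y$, and this edge lies in $G$.

\begin{claim}\label{cl:stray}
If $y$ is a stray of $w$, then $w$ has no stable set $X$ of $s$ out-neighbors that are not adjacent to $y$ and are clear of $B(y)$ and $A(y)$.
\end{claim}

Otherwise, by (C), there are a vertex $a\in A(y)$ and a set $Y\subseteq B(y)$ of size $s$, both anticomplete to $X\cup\{w\}$. The path $w\to y\to a$, with leaves $X$ and $Y$, induces $T_s$.\hfill$\diamond$

\begin{claim}\label{cl:nostray}
Almost every $w$ has no stray $y$ with $n(y^+)\le t(b(w))$.
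\end{claim}

Suppose the contrary. Order the vertices $y$ with $y^+$ offered so that $n(y^+)$ is non-decreasing, and let $z(w)$ be the first stray of $w$. Consider a free type. By Lemma~\ref{lem:top}, almost every pair $(w,a)$ has $t(a)\ge t(b(w))\ge n(z(w)^+)$. By (F), $a$ is then clear of $B(z(w))$ and $A(z(w))$. If $a\sim z(w)$, then $z(w)$ is a stray of $a$, and so $z(a)\le z(w)$. Lemma~\ref{lem:clique} now gives a free forward type in which $a\not\sim z(w)$. A flower of this type contradicts Claim~\ref{cl:stray}.\hfill$\diamond$

\medskip
In case (1), let $Y(c)$ be the set of in-leaves of $b(c)$. In case (2), let $Y(c)=\{z\}$, where $(z,A)$ is the in-gadget of $b(c)$. By Lemma~\ref{lem:top}, there is a free backward type $\ft$ in which, for almost every $(c,a)$, the vertex $b(c)$ dominates $a$ and is not adjacent to it.

Let $E\in\ft$ be any set of such pairs whose first entries satisfy Claim~\ref{cl:nostray}. Using the mirror of $\ft$, take a flower $\{c_0,\dots,c_s\}$ at a vertex $a$, with all $(c_i,a)\in E$. The key $b$ is thin. So by (F), we may assume that the vertices $b(c_i)$ are distinct and that $\mu(c_i)\cap\Sigma(b(c_j))=\emptyset$ for $i\ne j$. Number the flower so that $b(c_0)$ is highest. Then $b(c_0)$ dominates each of $a,c_0,\dots,c_s$. For $i\ge1$ it is not adjacent to $c_i$, because it is higher than $b(c_i)$.

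Let $y\in Y(c_0)$. All of $a,c_0,\dots,c_s$ are clear of $B(y)$ and $A(y)$. Also $n(y^+)\le t(b(c_0))\le t(b(c_i))$ for every $i$. By Claim~\ref{cl:nostray}, $y$ is adjacent to no $c_i$. By Claim~\ref{cl:stray}, it is then not adjacent to $a$.

In case (1), the path $a\to c_0\to b(c_0)$, with leaves $c_1,\dots,c_s$ and $Y(c_0)$, therefore induces $T_s$.

Consider case (2). Since $E$ could be taken inside any member of $\ft$, we have shown that $a\not\sim z$ for almost every $(c,a)$. Take a flower $W$ of $s$ such in-neighbors $a$ at a vertex $c$. By Claim~\ref{cl:nostray}, we may assume that $c\not\sim z$. All vertices of $W\cup\{c\}$ are dominated by $b(c)$. By (G), some set $X\subseteq A$ of size $s$ is anticomplete to $W\cup\{c,b(c)\}$. The path $z\to b(c)\to c$, with leaves $X$ and $W$, induces $T_s$.
\end{proof}

Propositions~\ref{prop:shift}, \ref{prop:star} and~\ref{prop:broom} show that the counterexample of Section~\ref{sec:types} does not exist. This proves Theorem~\ref{thm:pos}, and hence Theorem~\ref{thm:main}.

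\section{Conclusion}

We have determined all $\chi$-bounding oriented graphs. The examples of Section~\ref{sec:neg} are acyclic and triangle-free, and graphs of large girth can be oriented acyclically. So larger cliques and directed cycles create no further obstruction.

\begin{corollary}
An oriented graph $H$ is $\chi$-bounding if and only if the acyclic, triangle-free, $H$-free oriented graphs have bounded chromatic number.
\end{corollary}

Our proof uses ultrafilters and gives no explicit bounding function. We do not know whether a polynomial one exists for $S_s$ or $T_s$.

The forests in Theorem~\ref{thm:main} also bound the dichromatic number, which is at most the chromatic number. Aboulker, Charbit and Naserasr \cite{ACN} conjectured that every oriented forest does so, and Chen and Lin \cite{CL} have recently disproved this. We do not know the analogue of Theorem~\ref{thm:main} for the dichromatic number.

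\end{document}
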